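\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.8in,9in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}

\title{Wave trains in excitable media with local and nonlocal coupling:\\ a proof of the restitution criterion}
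\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the restitution criterion for two-variable excitable media with slow recovery: a pulse that circulates on a ring, and whose back is a phase wave, is nonlinearly stable if the slope of the restitution curve is less than one and unstable if it is greater than one. The criterion was derived formally by Courtemanche, Glass and Keener. We obtain it from an existence theorem and a sharp stability criterion for wave trains, which hold for diffusive and for infinite-range coupling, and for backs at or away from a fold. The proofs use degree theory, maximum principles, and a factorization of the coupling operator near the fold.
\end{abstract}

\section{Introduction}

An excitation pulse that runs around a closed loop of tissue meets, on every turn, a medium that is still recovering from its previous passage. This is the simplest model of cardiac reentry. In experiments, steady circulation can give way to \emph{alternans}, an oscillation between long and short excitations \cite{FrS}.

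The standard explanation is the \emph{restitution criterion}. Suppose that the duration $A$ of an excitation is a function of the preceding rest time $D$. At a fixed period $A+D$, the resulting map loses stability when the slope $s=dA/dD$ exceeds one \cite{ND}. From the same assumption, Courtemanche, Glass and Keener \cite{CGK,CKG} derived a neutral delay equation for a pulse on a ring. They found the same threshold, with infinitely many modes becoming unstable at once. The criterion is widely used, and its range of validity has been much discussed \cite{CK,EK,Got}.

We prove it for the underlying evolution equations
\begin{equation}\label{eq:pde}
u_t=\cD u+f(u,v),\qquad v_t=\eps g(u,v),\qquad 0<\eps\ll1,
\end{equation}
where the coupling may be diffusive, nonlocal, or both:
\[
\cD u(x)=d\,u_{xx}(x)+\int_\R K(y)\big(u(x-y)-u(x)\big)\,dy .
\]
A circulating pulse is a wave train, that is, a periodic solution $(U,V)(\xi)$, $\xi=ct-x$, of
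\begin{equation}\label{eq:tw}
cU'=\cD U+f(U,V),\qquad cV'=\eps g(U,V).
\end{equation}
In the singular limit it consists of a front, an excited plateau, a back, and a recovery phase. The back is either \emph{triggered} by the coupling, or it is a \emph{phase wave}, which forms where the excited branch of $f=0$ ends in a fold \cite{TK}. The restitution criterion concerns the second case. A formal correction for the first case is due to Cytrynbaum and Keener \cite{CK}. We treat both.

There are two main obstacles.
\begin{itemize}
\item[(i)] For $K\neq0$, equation \eqref{eq:tw} does not generate a flow, so that the geometric theory of folds \cite{KS} is not available.
\item[(ii)] The formal theory describes eigenvalues of size $\cO(\eps)$. Its spectrum accumulates on a vertical line, so high frequencies are not negligible. For a phase back, the formal equation ceases to be valid in the range $\eps\ll|\lambda|\ll1$. A proof of stability has to control this range, even for $K=0$.
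\end{itemize}
We show that in this range the factor by which a perturbation changes from one beat to the next is a convex combination of $-s$ and a number $\rho\in(0,1)$. This is why the slope alone decides stability.

Our starting point is the work of Faye and Scheel \cite{FS}. They constructed solitary pulses with triggered backs for the nonlocal FitzHugh--Nagumo equation without using a phase space, and suggested wave trains as a further application. Other results on solitary pulses with nonlocal or discrete coupling include \cite{Dy,HS,SH}. For diffusive coupling, stability of the solitary pulse goes back to \cite{Jo}, and pulses with a back at a fold were treated in \cite{BJSW,HDK}. Stability of wave trains was studied in \cite{SS} for large periods at fixed $\eps$, and by Eszter \cite{Es} for trigger waves of the FitzHugh--Nagumo system.

The closest rigorous work is by Avery, Carter, de Rijk and Scheel \cite{ACRS}. They prove spectral stability of the phase waves constructed in \cite{CS} for the diffusive, oscillatory FitzHugh--Nagumo system, where both layers lie at folds. They also show that folds can cause instabilities at wavenumbers of order $\eps^{1/6}$, so obstacle (ii) is a real one. The waves considered here have a triggered front and are not covered by their result. To our knowledge, the restitution criterion has not been proved for \eqref{eq:pde} before, even when $K=0$.

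\paragraph{Outline.} Section \ref{s:main} contains the hypotheses, the results, and a sketch of the proof. Section \ref{s:layers} treats fronts and backs. We construct the wave trains in Section \ref{s:ex} and determine their stability in Section \ref{s:stab}.

\section{Existence and stability of wave trains --- main results}\label{s:main}

\subsection{Notation and hypotheses}

The first hypothesis describes the kinetics.

\begin{Hypothesis}{(H1)}
The functions $f,g$ are smooth. There are continuous functions $\vp_-<\vp_0\le\vp_+$ on an interval $J=(v_{\min},v_*]$, with values in an interval $[u_{\min},u_{\max})$, such that:
\begin{itemize}
\item The zeros of $f(\cdot,v)$ in $[\vp_-(v),\vp_+(v)]$ are $\vp_-(v),\vp_0(v),\vp_+(v)$, and $f_u<0$ at $\vp_-(v)$. For $v<v_*$ they are distinct and $f_u<0$ at $\vp_+(v)$. At $v_*$ there is a fold: $\vp_0=\vp_+=:u_*$, $f_u=0$ and $f_{uu}<0$.
\item $f_v<0$ on $(u_{\min},u_{\max})\times J$.
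\item On the branches $u=\vp_\pm(v)$ we have $g_u\ge0$ and $g_v<0$. The functions $g_\pm(v):=g(\vp_\pm(v),v)$ satisfy $g_-<0<g_+$.
\end{itemize}
\end{Hypothesis}
It follows that $\vp_-$ is nonincreasing and that $\vp_+$ and $g_\pm$ are strictly decreasing. For $v$ slightly above $v_*$ we continue $\vp_-$ as a zero of $f$ and set $\vp_+(v)=u_*$.

\begin{Hypothesis}{(H2)}
We have $d\ge0$. The kernel $K$ is even and nonnegative, $e^{\eta_0|y|}K\in L^1$ for some $\eta_0>0$, and $d+\bar K>0$, where $\bar K:=\int K$.
\end{Hypothesis}

The layers solve the scalar equation
\begin{equation}\label{eq:layer}
cW'=\cD W+f(W,v),\qquad c>0 .
\end{equation}
A solution with values in $[\vp_-(v),\vp_+(v)]$ is a \emph{front} at level $v\in J$ if $W(\pm\infty)=\vp_\pm(v)$, and a \emph{back} if $W(\pm\infty)=\vp_\mp(v)$. A back at a level $v<v_*$ is a \emph{trigger back}. A back at level $v_*$ is \emph{critical} if it converges exponentially at $-\infty$, and is a \emph{phase back} otherwise.

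\begin{Hypothesis}{(H3)}
At some level $v_0\in(v_{\min},v_*)$ there is a monotone front $U_f$ with speed $c_0>0$.
\end{Hypothesis}
For the existence of monotone bistable fronts see \cite{FM,BFRW,Ch}. We assume neither nondegeneracy nor the existence of a back, since both can be proved.

\begin{prop}\label{p:back}
Assume (H1)--(H3). There is a back with speed $c_0$, and all such backs have the same level $v_b\in(v_0,v_*]$. If $v_b<v_*$, the back is unique up to translation. The front and a trigger back extend to smooth families, with speeds $c_f(v)$ and $c_b(v)$ satisfying $c_f'<0<c_b'$. At most one speed admits a critical back.
\end{prop}

We call that one speed \emph{critical}. The singular wave train has the excitation time, rest time, period and length
\begin{equation}\label{eq:AD}
A=\int_{v_0}^{v_b}\frac{dv}{g_+(v)},\qquad D=\int_{v_0}^{v_b}\frac{dv}{|g_-(v)|},\qquad T=A+D,\qquad L=c_0T .
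\end{equation}
Its slow component $V_0(t)$ is $T$-periodic, with $V_0(0)=v_0$, $\dot V_0=g_+(V_0)$ on $(0,A)$, and $\dot V_0=g_-(V_0)$ on $(A,T)$. For a phase back $v_b=v_*$, and $v_0\mapsto(D,A)$ is the \emph{restitution curve}. Its slope is
\[
s=\frac{dA}{dD}=\frac{|g_-(v_0)|}{g_+(v_0)} .
\]

\subsection{Main results --- summary}

\begin{thm}[Existence]\label{t:ex}
Assume (H1)--(H3). For every small $\eps>0$, equation \eqref{eq:tw} has a solution $(U,V)$ with period $\ell=L/\eps$ and speed $c$, and there is a point $b\in(0,\ell)$, with the following properties as $\eps\to0$.
\begin{itemize}
\item[(i)] $c\to c_0$, $\eps b\to c_0A$, and $V(c_0t/\eps)\to V_0(t)$ uniformly over a period.
\item[(ii)] $U\to U_f$ locally uniformly, and every local limit of $U(b+\cdot)$ is a back with speed $c_0$.
\item[(iii)] $U-\vp_+(V)$ on $[R,b-R]$ and $U-\vp_-(V)$ on $[b+R,\ell-R]$ tend to zero uniformly, as first $\eps\to0$ and then $R\to\infty$.
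\end{itemize}
\end{thm}

The linearization at this wave leads to the eigenvalue problem
\begin{subequations}\label{eq:ev}
\begin{align}
cp'+\lambda p&=\cD p+f_up+f_vq,\label{eq:evp}\\
cq'+\lambda q&=\eps(g_up+g_vq),\label{eq:evq}\\
(p,q)(\xi+\ell)&=\zeta\,(p,q)(\xi).\label{eq:evb}
\end{align}
\end{subequations}
We call $\lambda$ a \emph{Bloch eigenvalue} if there is a nontrivial solution with $\zeta=e^{i\vartheta}$, $\vartheta\in\R$. The ring $\R/N\ell\Z$, which carries $N$ pulses, corresponds to $\zeta^N=1$. We say that the wave train is \emph{stable} if both of the following hold.
\begin{itemize}
\item The only Bloch eigenvalue with $\Re\lambda\ge0$ is $\lambda=0$, with $\zeta=1$. It is algebraically simple, and its continuation satisfies $\Re\lambda(\vartheta)\le-\eps\vartheta^2/C$ for small $\vartheta$.
\item For every $N\ge1$, each solution of \eqref{eq:pde} that starts close enough to the wave in $H^1(\R/N\ell\Z)^2$ converges exponentially to a translate of the wave.
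\end{itemize}
It is \emph{unstable} on a ring if it has an eigenvalue with $\Re\lambda>0$ there and is not orbitally stable in $H^1$.

\begin{thm}[Restitution criterion]\label{t:rest}
Assume (H1)--(H3), that $c_0$ is not critical, and that $v_b=v_*$. For all small $\eps>0$:
\begin{itemize}
\item[(i)] If $s<1$, the wave train is stable.
\item[(ii)] If $s>1$, it is unstable on every ring $\R/N\ell\Z$, $N\ge1$. The number of unstable eigenvalues tends to infinity as $\eps\to0$.
\end{itemize}
\end{thm}

To cover both types of back, introduce the times
\[
\alpha_f=\frac{c_0}{|c_f'(v_0)|\,g_+(v_0)},\quad \beta_f=\frac{c_0}{|c_f'(v_0)\,g_-(v_0)|},\quad
\alpha_b=\frac{c_0}{c_b'(v_b)\,|g_-(v_b)|},\quad \beta_b=\frac{c_0}{c_b'(v_b)\,g_+(v_b)},
\]
with the convention $\alpha_b=\beta_b=0$ for a phase back. Set
\[
Z(\Lambda)=\frac{(1-\alpha_f\Lambda)(1-\alpha_b\Lambda)}{(1+\beta_f\Lambda)(1+\beta_b\Lambda)},\qquad
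\Delta=\beta_f^2+\beta_b^2-\alpha_f^2-\alpha_b^2,
\]
and fix $\sigma_0>0$ with $\sigma_0\max(\beta_f,\beta_b)<1$. For a phase back, $\Delta=\beta_f^2(1-s^2)$.

\begin{thm}[General criterion]\label{t:gen}
Assume (H1)--(H3) and that $c_0$ is not critical.
\begin{itemize}
\item[(i)] On any bounded part of $\{\Re\Lambda>-\sigma_0\}$ and for small $\eps$, the Bloch eigenvalues $\lambda=\eps\Lambda$ are given by the zeros of an analytic function $\cE_\eps(\Lambda,\zeta)$, which converges uniformly to
\[
\cE_0(\Lambda,\zeta)=e^{-\Lambda T}Z(\Lambda)-\zeta .
\]
\item[(ii)] If $\Delta>0$, the wave train is stable for all small $\eps$.
\item[(iii)] If $\Delta<0$, there is $N_0$ such that, for all small $\eps$, it is unstable on every ring with $N\ge N_0$ pulses.
\end{itemize}
\end{thm}

For a phase back and $\zeta=1$, the equation $\cE_0=0$ is the characteristic equation of the delay model in \cite{CGK,CKG}. At a fixed site, an eigenmode changes by the factor $e^{\Lambda T}\zeta=Z(\Lambda)$ from beat to beat. This factor is close to $-s$ for large $|\Lambda|$, so the instability in Theorem \ref{t:rest} is alternans.

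\begin{cor}[FitzHugh--Nagumo]
Let $f=u(1-u)(u-u_{\rm th})-v$ and $g=u-\gamma v$, with $0<u_{\rm th}<1/2$ and with $\gamma>0$ so small that $g_+(v_*)>0$. For every coupling satisfying (H2) and every $v_0>0$ satisfying (H3), the wave train is stable for small $\eps$.
\end{cor}
\begin{proof}
Reflection through the inflection point of the cubic turns fronts into trigger backs of the same speed. Hence $c_b'(v_b)=|c_f'(v_0)|$. Monotonicity of $g_\pm$ gives $\beta_f>\alpha_b$ and $\beta_b>\alpha_f$, so $\Delta>0$.
\end{proof}

Both cases of Theorem \ref{t:rest} occur in the cardiac model of Mitchell and Schaeffer \cite{MS}. We use a smooth gate $\chi$, equal to $0$ near $u=0$ and to $1$ for $u\ge1/4$:
\[
f=\frac{(1-v)u^2(1-u)}{\tau_{\rm in}}-\frac{u}{\tau_{\rm out}},\qquad
g=\chi(u)\frac{1-v}{\tau_{\rm close}}-(1-\chi(u))\frac{v}{\tau_{\rm open}} .
\]

\begin{cor}[Mitchell--Schaeffer]
Let $K=0$, $\tau_{\rm out}/\tau_{\rm in}=20$ and $\tau_{\rm close}/\tau_{\rm open}=5/4$. The length $L$ decreases continuously from $+\infty$ as $v_0$ runs through $(0,11/16)$. For small $\eps$, the pulse on the ring of length $L/\eps$ is stable if $v_0<4/9$ and unstable if $4/9<v_0<11/16$.
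\end{cor}
\begin{proof}
Here $J=(0,4/5]$ and $f$ is cubic in $u$. In units of $\sqrt{d/(8\tau_{\rm in})}$, logistic profiles give a front with speed $3\sqrt{v_*-v_0}-\sqrt{1-v_0}$ and a critical back with speed $\sqrt{1-v_*}$. The front is faster exactly when $v_0<11/16$. Its back is then a phase back by Lemma \ref{l:comp} below. Finally, $s=5v_0/(4(1-v_0))$.
\end{proof}

The results do not decide stability at $\Delta=0$ or at the critical speed, and they do not describe the state that replaces an unstable wave.

\subsection{Sketch of the proof}

\paragraph{Step 1: Layers.} The sliding method \cite{BN} orders the backs by their speeds and shows that they are monotone. Near the fold, we factor the symbol of $c\partial_\xi-\cD$ to obtain a first-order equation with controlled errors. A related factorization is used for bifurcation problems in \cite{ST}.

\paragraph{Step 2: Existence.} We keep the coupling near the front and shrink its range to zero elsewhere. Along this homotopy the back moves to the fold. At the end, a planar initial value problem remains, for which the Leray--Schauder degree can be computed.

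\paragraph{Step 3: Transmission.} A supersolution built from $-U'$ controls eigenfunctions over a whole period. In the limit, $q$ solves a scalar equation on the slow branches and jumps at the layers. At a trigger layer the jump follows from a solvability condition. At a phase back, the time shift of $u$ relaxes towards that of $v$ and is damped by the coupling. To leading order both rates are real and nonnegative, which produces the convex combination mentioned in the introduction.

\paragraph{Step 4: Conclusion.} A problem with a cut in $q$ defines the function $\cE_\eps$. Quasi-compactness of the linearized semigroup then turns spectral information into nonlinear stability or instability.

\section{Fronts and backs}\label{s:layers}

\subsection{Maximum principles and a factorization}

We have $\cD e^{z\xi}=\psi(z)e^{z\xi}$ with $\psi(z)=dz^2+\int K(y)(\cosh zy-1)\,dy$. Put $d_*=\psi''(0)/2>0$ and $m(k)=-\psi(ik)$. Then $m(k)>0$ for real $k\ne0$.

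For large $M$, let $G$ be the Green's function of $c\partial-d\partial^2+\bar K+M$. It is nonnegative, exponentially localized, of bounded variation, and has mass $1/(\bar K+M)$. The equation $cz'=\cD z+r$ can be written as
\begin{equation}\label{eq:green}
z=G*(K*z+Mz+r).
\end{equation}
Hence bounded solutions of \eqref{eq:tw} and \eqref{eq:layer} have bounded derivatives of all orders, and bounded families of solutions have locally convergent subsequences. We pass to subsequences without relabeling.

Let $\T=c\partial-\cD-a(\xi)$ with $a$ real and bounded. If $z\ge0$ and $z(\xi_0)=0$, then $\T z(\xi_0)\le0$. This remains true with left derivatives if $z$ solves \eqref{eq:green} with $r$ piecewise continuous. We use three standard facts.
\begin{itemize}
\item[(M1)] If $z\ge0$ has a zero and $\T z\ge0$ near the zeros of $z$, then $z\equiv0$.
\item[(M2)] If $z$ is bounded below, $z\ge0$ outside an open set $O$, $\sup_Oa<0$, and $\T z\ge0$ on $O\cap\{z<0\}$, then $z\ge0$.
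\item[(M3)] For complex $p$, we have $(\T+\Re\lambda)|p|\le|(\T+\lambda)p|$ wherever $p\ne0$.
\end{itemize}
For $K=0$, (M1) is Hopf's principle. Otherwise the zero set of $z$ is invariant under translation by $\operatorname{supp}K$, which has positive measure and so generates $\R$. For (M2), add a small multiple of $\cosh(\eta'\xi)$ with $\eta'$ small. (M3) is Kato's inequality.

\begin{lem}\label{l:fact}
Let $c$ lie in a compact subset of $(0,\infty)$ and put $\cD_k=e^{ik\xi}\cD e^{-ik\xi}$. There are $\eta_1\in(0,\eta_0/2)$ and $C$ such that, for small real $\sigma$ and $k$,
\[
\Gamma*(c\partial+\sigma-\cD_k)=\partial-\mu .
\]
Here $\Gamma$ is a complex measure with $\int e^{\eta_1|y|}d|\Gamma|\le C$ and mass $1/c+\cO(|\sigma|+|k|)$, and
\[
c\mu=-\sigma-d_*k^2+\cO\big((|\sigma|+k^2)(|\sigma|+|k|)\big).
\]
\end{lem}
\begin{proof}
The symbol is $S(z)=cz+\sigma-\psi(z-ik)$. It grows at least linearly in a strip about the imaginary axis. For $\sigma=k=0$, its only imaginary zero is the simple zero $z=0$. So for small $\sigma,k$ it has exactly one zero $\mu$ in a fixed strip $|\Re z|\le2\eta_1$. Taylor expansion gives the formula for $\mu$.

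The quotient $(z-\mu)/S(z)$ is analytic in the strip, and its value at $0$ is $1/c+\cO(|\sigma|+|k|)$. Up to a uniform error $\cO(1/(1+|z|))$, it equals $1/c$ if $d=0$ and $0$ if $d>0$. By the Paley--Wiener theorem it is the symbol of a multiple of the Dirac mass plus a function in $e^{-2\eta_1|y|}L^2$. The Cauchy--Schwarz inequality gives the moment bound.
\end{proof}

\subsection{The approach to the fold}

Fix $\eta\in(0,\eta_1/5]$ with $c\eta>\psi(\eta)$. For a bounded solution of \eqref{eq:tw} with $\eps\ge0$, set
\[
h=-U',\quad F=-f(U,V),\quad a=f_u(U,V),\quad j=-\frac{f_vg}{c},\quad F^*(\xi)=\sup_{y\in\R}e^{-\eta|\xi-y|}|F(y)| .
\]
With $\Gamma$ taken at $\sigma=k=0$, we have
\begin{equation}\label{eq:hF}
h=\Gamma*F,\qquad F'=ah+\eps j,\qquad \T h=\eps j .
\end{equation}

\begin{lem}\label{l:max}
There are constants $a_1,C>0$, uniform for solutions with values in a fixed compact set, such that
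\begin{equation}\label{eq:hest}
|h|\le CF^*,\qquad |h-F/c|\le C\big(|a|F^*+(F^*)^2+\eps\big).
\end{equation}
If the supremum defining $F^*(\xi)$ is attained at $y\ne\xi$, then $|a(y)|>a_1$ or $|F(y)|\le C\eps$.
\end{lem}
\begin{proof}
We have $F^*(\xi+y)\le e^{\eta|y|}F^*(\xi)$, which gives the first bound. Thus $|a'|\le C(F^*+\eps)$, and
\[
|F'(\xi+y)|\le Ce^{2\eta|y|}\big(|a|F^*+(F^*)^2+\eps\big)(\xi).
\]
The second bound follows from $h-F/c=\int(F(\cdot-y)-F)\,d\Gamma(y)$. At a maximizer $y\ne\xi$ we have $F^*(y)=|F(y)|$ and $|F'(y)|=\eta|F(y)|$. Hence $\eta|F(y)|\le C|a(y)||F(y)|+C\eps$.
\end{proof}

\begin{lem}\label{l:tail}
Let $U$ be a phase back, so that $\eps=0$ and $F\ge0$. Choose $R_1$ with $|a|\le a_1/2$ on $(-\infty,-R_1]$. There is $\xi_0<-R_1$ such that
\begin{equation}\label{eq:beat}
e^{-\eta\xi_0}F(\xi_0)>\sup_{y\ge-R_1}e^{-\eta y}|F(y)| .
\end{equation}
Moreover, $F=F^*>0$ on $(-\infty,\xi_0]$. As $\xi\to-\infty$, we have $h\sim F/c$ and $F'=o(F)$.
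\end{lem}
\begin{proof}
For $\xi<-R_1$, the supremum defining $F^*(\xi)$ is attained at $\xi$ or in $[-R_1,\infty)$. If \eqref{eq:beat} failed for every $\xi_0$, then $F^*$ and $h$ would be $\cO(e^{\eta\xi})$, and the back would be critical. For $\xi\le\xi_0$, inequality \eqref{eq:beat} excludes maximizers in $[-R_1,\infty)$. The last assertions follow from \eqref{eq:hF} and \eqref{eq:hest}.
\end{proof}

\subsection{Monotonicity and comparison of backs}

\begin{lem}\label{l:entire}
Let $\delta>0$ be small and $v_0-2\delta\le v\le v_*+\delta$. Let $W$ solve \eqref{eq:layer} with values in $[\vp_-(v)-\delta,\vp_+(v)+\delta]$. If $v>v_*$, then $W\equiv\vp_-(v)$. If $v\le v_*$, then $W$ converges at $\pm\infty$ to zeros of $f(\cdot,v)$; if in addition $W(-\infty)=\vp_+(v)$, then $W$ is constant or a back. Every back has level greater than $v_0+2\delta$.
\end{lem}
\begin{proof}
Passing to limits of translates gives $f(\sup W,v)\ge0\ge f(\inf W,v)$. This proves the claim for $v>v_*$, and shows that $\vp_-(v)\le W\le\vp_+(v)$ otherwise. Since $K$ is even, $W'\cD W$ is the derivative of the bounded function
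\[
\frac d2W'(\xi)^2+\int_0^\infty K(y)\Big[\int_{\xi-y}^{\xi}W'(x+y)\big(W(x+y)-W(x)\big)dx-\frac12\big(W(\xi+y)-W(\xi)\big)^2\Big]dy .
\]
Therefore $W'\in L^2$ and $W'\to0$ at $\pm\infty$. The zeros of $f(\cdot,v)$ are isolated, so $W$ converges to such zeros, and
\[
c\int_\R (W')^2=\int_{W(-\infty)}^{W(+\infty)}f(u,v)\,du .
\]
A nonconstant solution that starts at $\vp_+$ can thus only end at $\vp_-$, and this requires $\int_{\vp_-}^{\vp_+}f\,du<0$. The last integral is decreasing in $v$, and it is positive at $v_0$ by (H3).
\end{proof}

\begin{lem}\label{l:mono}
Every back $B$ satisfies $B'<0$.
\end{lem}
\begin{proof}
For $\tau>0$, the function $z=B(\cdot+\tau)-B$ solves $\T z=0$ with $a=f_u(\bar u,v)$, where $\bar u$ lies between $B(\xi)$ and $B(\xi+\tau)$. For a trigger back put $\eta'=0$. Otherwise take $\eta'>0$ with $c\eta'>\psi(\eta')$, smaller than the rate of convergence if $B$ is critical.

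If $z$ is positive somewhere, then $e^{-\eta'\xi}z$ attains a positive maximum. For a phase back this uses that $B'<0$ near $-\infty$, by Lemma \ref{l:tail}. At the maximum $f_u(\bar u,v)\ge c\eta'-\psi(\eta')$, so $\bar u$ is not close to $\vp_\pm(v)$. Since $B(\xi)\le\bar u\le B(\xi+\tau)$, we get $-R\le\xi<\xi+\tau\le R$ with $R$ independent of $\tau$.

So the set of such $\tau$ is bounded. If it were nonempty, then at its supremum $z\le0$ would have a zero, and $B$ would be periodic by (M1). Hence $B'\le0$, and (M1) gives $B'<0$.
\end{proof}

\begin{lem}\label{l:comp}
Let $B_1,B_2$ be backs with levels $v_1\le v_2$ and speeds $c_1,c_2$.
\begin{itemize}
\item[(i)] If $c_1>c_2$, then $B_1$ is a phase back.
\item[(ii)] If $c_1=c_2$ and $v_1<v_*$, then $v_1=v_2$ and $B_2$ is a translate of $B_1$.
\end{itemize}
\end{lem}
\begin{proof}
The Lipschitz function $X(\tau)=\sup_\xi\big(B_2(\xi+\tau)-B_1(\xi)\big)$ is positive for $\tau\ll0$. Since $\vp_\pm(v_2)\le\vp_\pm(v_1)$, we have $\limsup_{\tau\to\infty}X\le0$, and a positive supremum is attained at some $\xi$. There $B_2'(\xi+\tau)=B_1'(\xi)$. Subtracting the equations and using $f_v\le0$ gives
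\begin{equation}\label{eq:slide}
(c_2-c_1)B_1'(\xi)\le f_u(\bar u,v_1)X(\tau),\qquad B_1(\xi)\le\bar u\le B_2(\xi+\tau).
\end{equation}
Note that $\bar u$ is close to $\vp_+(v_1)$ if $\xi\ll0$, and close to $\vp_-(v_1)$ if $\xi+\tau\gg0$.

(i) Where $X$ is positive and differentiable, $X'=B_1'(\xi)\ge-f_u(\bar u,v_1)X/(c_1-c_2)$. So $X$ stays positive. Either $\xi\le-\tau/2$ or $\xi+\tau\ge\tau/2$. If $B_1$ is a trigger back or a critical back, it follows that $f_u(\bar u,v_1)\le Ce^{-\tau/C}$ for large $\tau$. Then $X$ is bounded away from zero, a contradiction.

(ii) Now \eqref{eq:slide} gives $f_u(\bar u,v_1)\ge0$, so $\xi\ge-R$ and $\xi+\tau\le R$ for a fixed $R$. At $\tau_*=\sup\{X>0\}$, the function $z=B_1-B_2(\cdot+\tau_*)\ge0$ therefore has a zero. For a suitable $a$ it satisfies $\T z=f(B_2,v_1)-f(B_2,v_2)\ge0$. By (M1), $z\equiv0$, and $f_v<0$ gives $v_1=v_2$.
\end{proof}

\subsection{Linearization at a layer}

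Let $W$ be the front $U_f$, a trigger back or a phase back, and let $\T_W=c\partial-\cD-f_u(W,v)$. Then $\T_WW'=0$ and $|W'|>0$.

\begin{lem}\label{l:liou}
\begin{itemize}
\item[(i)] Let $p$ be a bounded solution of $(\T_W+\lambda)p=0$ with $\Re\lambda\ge0$. If $W$ is a phase back, assume that $p/W'\to0$ at $-\infty$. Then $p$ is a multiple of $W'$. In particular, $p=0$ if $\lambda\ne0$ or if $W$ is a phase back.
\item[(ii)] If $W$ is the front or a trigger back, then
\[
\cM(p,\gamma)=\big(G*(\T_Wp+\gamma W'),\,p(0)\big)
\]
is an isomorphism of $C_b(\R)\times\R$. The layer extends to a smooth family $W(\cdot;v)$ with speed $c(v)$, and
\begin{equation}\label{eq:dv}
\T_W\,\partial_vW=f_v-c'(v)W',\qquad c'(v)W'<0 .
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
Let $I=[-R,R]$, or $I=(-\infty,R]$ for a phase back, with $f_u$ uniformly negative outside $I$.

(i) The ratio $|p/W'|$ attains its maximum $t$ over $I$. By (M2) and (M3), $|p|\le t|W'|$ on $\R$. If $t>0$, then (M1) gives equality everywhere, so $p=t|W'|e^{i\phi}$ with $\phi$ real. The real part of $e^{-i\phi}(\T_W+\lambda)p=0$ reads
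\[
\big(\Re\lambda+d(\phi')^2\big)|W'|+\int K(y)\,|W'(\xi-y)|\,\big(1-\cos(\phi(\xi-y)-\phi(\xi))\big)\,dy=0 .
\]
So either $\phi'=0$, or $e^{i\phi}$ has a set of periods of positive measure. In both cases $\phi$ is constant.

(ii) First, no bounded $p$ satisfies $\T_Wp>0$ on $\R$. Indeed, after adding a multiple of $W'$ we would have $\min_Ip=0$, then $p\ge0$ by (M2), and then $p\equiv0$ by (M1). Together with (i), this shows that $\cM$ is injective.

Next, $G*\T_Wp=p-G*(K*p+(M+f_u)p)$. Write $f_u$ as a uniformly negative function plus a compactly supported one. This exhibits the operator as the identity minus a contraction, plus a compact operator. So $\cM$ has index zero and is invertible. The implicit function theorem gives the family, and its limits at infinity are the stable zeros by the maximum principle. Differentiation gives the equation in \eqref{eq:dv}. Its right-hand side cannot be negative everywhere, which gives the sign of $c'$.
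\end{proof}

\section{Construction of the wave trains}\label{s:ex}

\subsection{Set-up of the problem}

For now let $L>0$ be arbitrary, put $\ell=L/\eps$, and fix a small $\delta>0$. We modify $f$ and $g$ outside a large compact set so that they are bounded with bounded derivatives, and take $M>\sup|f_u|$. As in \cite{FS}, we also multiply $g$ by a cut-off in $v$. Ours equals $1$ for $v\ge v_0-2\delta$ and $0$ for $v\le v_0-3\delta$. The solutions we construct avoid the modified regions.

Split the circle $\R/\ell\Z$ into $I_1=[-\eps^{-1/2},\eps^{-1/2}]$ and $I_2=[\eps^{-1/2},\ell-\eps^{-1/2}]$. The unknowns are $U\in C(I_1)\times C(I_2)$ and three numbers $c,v,\nu$. They determine $V$ through
\[
cV'=\eps\nu g(U,V)\ \text{ on }[0,\ell),\qquad V(0)=v .
\]
Both $U$ and $V$ are extended periodically.

For $\theta\in(0,1]$, let $\cD^\theta$ be the coupling with diffusion constant $d\theta^2$ and kernel $K^\theta=\theta^{-1}K(\cdot/\theta)$. Let $K^0$ be $\bar K$ times the Dirac mass, so that $\cD^0=0$. With the corresponding Green's function $G^\theta$, put
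\[
\Phi^\theta=G^\theta*\big(K^\theta*U+MU+f(U,V)\big).
\]
The kernels $G^\theta$ and $G^\theta*K^\theta$ depend continuously on $c$ and $\theta\in[0,1]$ in $L^1$. So $\Phi^\theta$ is a compact map, and its values are equicontinuous uniformly in $\theta$ and $\eps$. The kernel $G^0$ is supported in $[0,\infty)$.

Consider the system
\begin{equation}\label{eq:sys}
U=\Phi^1\ \text{on }I_1,\quad U(0)=U_f(0;v),\quad U=\Phi^\theta\ \text{on }I_2,\quad V(\ell-)=v,\quad v_0-v=0 .
\end{equation}
We use three homotopies.
\begin{itemize}
\item[(a)] Vary $\theta\in[0,1]$.
\item[(b)] At $\theta=0$, deform the equations on $I_1$ and $I_2$ linearly into
\begin{align}
P&=G*\big[(K*{}+M+f_u(U_f,v_0))(\mathbf 1_{I_1}P)-(c-c_0)U_f'\big]&&\text{on }I_1,\label{eq:lin}\\
U&=G^0*\big[\mathbf 1_{I_2}\big((\bar K+M)U+f(U,V)\big)+\mathbf 1_{\{\xi<\eps^{-1/2}\}}(\bar K+M)\vp_+(v_0)\big]&&\text{on }I_2 .\label{eq:ivp}
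\end{align}
Here $P=U-U_f$, the kernel $G$ is taken at $c_0$, and the indicator functions are not periodized. Equation \eqref{eq:ivp} says that $cU'=f(U,V)$ on $I_2$, with initial value $\vp_+(v_0)$.
\item[(c)] At $\theta=1$, deform the last expression $v_0-v$ in \eqref{eq:sys} linearly into $\nu-1$.
\end{itemize}
A solution at the end of (c) is an $\ell$-periodic solution of \eqref{eq:tw}.

Let $\Omega$ be the bounded open set on which
\begin{gather*}
|v-v_0|<\delta,\qquad |c-c_f(v)|<\delta,\qquad \nu_1^{-1}<\nu<\nu_1,\qquad v_0-2\delta<V<v_*+\delta,\\
\vp_-(V)-\delta<U<\vp_+(V)+\delta,\qquad |U-U_f(\cdot;v)|<\delta\ \text{ for }|\xi|\le2\eps^{-1/2},
\end{gather*}
and on which $Y=U-\vp_-(V)$ has no \emph{upcrossing}: there are no $\xi<\xi'$ in $I_2$ with $Y(\xi)\le\delta/2$ and $Y(\xi')\ge\delta$. We choose $\nu_1$ so large that
\begin{equation}\label{eq:nu}
\nu(v,v'):=\frac{c_f(v)}{L}\int_v^{v'}\Big(\frac1{g_+}+\frac1{|g_-|}\Big)\in\Big(\frac2{\nu_1},\frac{\nu_1}2\Big)
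\quad\text{for }|v-v_0|\le\delta,\ \ v_0+2\delta\le v'\le v_* .
\end{equation}

\subsection{A priori estimates}

For $\theta>0$, rescaling turns the layer equation for $\cD^\theta$ into \eqref{eq:layer} with speed $c/\theta$. So Lemmas \ref{l:entire} and \ref{l:mono} apply to it. For $\theta=0$ their conclusions are elementary.

\begin{prop}\label{p:apriori}
Consider a sequence $\eps\to0$ and solutions in $\overline\Omega$ at arbitrary stages of the homotopies. Along a subsequence, $v\to\bar v$, $\theta\to\bar\theta$, $c\to c_f(\bar v)$, and $U\to U_f(\cdot;\bar v)$ locally uniformly. There are points $b\in I_2$ such that $U(b+\cdot)$ converges to a back for $\cD^{\bar\theta}$, with speed $c_f(\bar v)$ and some level $\bar v_b$. Property (iii) of Theorem \ref{t:ex} holds, and $\nu\to\nu(\bar v,\bar v_b)$. If $|\bar v-v_0|<\delta$, the solutions eventually lie in $\Omega$.
\end{prop}
\begin{proof}
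\emph{Stable states.} Let $\vp$ be a point of the lower branch, or of the upper branch at a level near $v_0$. Suppose that, on every bounded neighborhood of some points $\xi_\eps$, the function $V$ tends to that level and $\limsup|U-\vp|\le\delta$. Put
\[
e=\sup_R\ \limsup_{\eps\to0}\ \sup_{|\xi-\xi_\eps|\le R}|U-\vp| .
\]
Near $\vp$ we have $0\le M+f_u\le M-a_0$ for some $a_0>0$. Each of our integral equations therefore gives $e\le\frac{\bar K+M-a_0}{\bar K+M}\,e$. Hence $e=0$.

\emph{The front.} Let $(P,\gamma)$ be a local limit of $(U-U_f(\cdot;v),c-c_f(v))$ near $0$. It satisfies $\cM(P,\gamma)=\cO(\|P\|_\infty^2+\gamma^2)$, with $\cM$ taken at level $\bar v$. For small $\delta$, Lemma \ref{l:liou} gives $(P,\gamma)=0$. By the first paragraph, $U-U_f(\cdot;v)\to0$ uniformly on $|\xi|\le\frac32\eps^{-1/2}$.

\emph{The plateau and the back.} For $\delta'\le\delta$, let $b(\delta')$ be the first point of $I_2$ at which $|U-\vp_+(V)|=\delta'$. Put $b=b(\delta)$. These points lie between $\frac32\eps^{-1/2}$ and $\ell-2\eps^{-1/2}$, and $V$ increases on $[\eps^{-1/2},b]$. A local limit $W$ of $U(b(\delta')+\cdot)$ solves the layer equation for $\cD^{\bar\theta}$ at some level $v'$. It satisfies $|W-\vp_+(v')|\le\delta'$ on $(-\infty,0]$, with equality at $0$. By Lemma \ref{l:entire}, $v'\le v_*$.

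If $v'=v_*$, then $W(-\infty)=u_*$ and $W$ is a back. If $v'<v_*$, choose $\delta''\le\delta'$ smaller than $\min(\vp_+-\vp_0)$ on $[v_0-2\delta,v']$. The limit at $b(\delta'')$ has level at most $v'$, so it starts at $\vp_+$ and is a back. In either case $b-b(\delta')$ is bounded, and the limit at $b$ is a back. Since $\delta'$ is arbitrary, the first half of property (iii) follows.

\emph{The recovery phase.} At a bounded distance after $b$ we have $Y<\delta/2$. As the solution lies in $\overline\Omega$, we have $|Y|\le\delta$ on the rest of $I_2$. The first paragraph gives the second half of (iii).

\emph{The slow variable.} In the limit, $V$ rises from $\bar v$ to $\bar v_b>v_0+2\delta$ along the upper branch and returns to $\bar v$ along the lower one. Thus $b$ and $\ell-b$ are of order $1/\eps$, and $\nu\to\nu(\bar v,\bar v_b)$. The limiting back is monotone, so there is eventually no upcrossing. All other inequalities defining $\Omega$, except possibly the first, are eventually strict by what we have shown.
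\end{proof}

\subsection{Proof of Proposition \ref{p:back} and Theorem \ref{t:ex}}

During (a) and (b) we have $v=v_0$. By Proposition \ref{p:apriori} there is no solution on $\partial\Omega$ for small $\eps$, so the Leray--Schauder degree is constant. We compute it at the end of (b).

Equation \eqref{eq:lin} with $P(0)=0$ is linear and homogeneous in $(P,c-c_0)$. It has only the trivial solution for small $\eps$: otherwise the first two paragraphs of the preceding proof, applied to solutions of norm $\delta/2$, would give a contradiction. This block and the equation $v=v_0$ contribute a factor $\pm1$.

For each $\nu$, the remaining planar initial value problem has a unique solution $U_\nu$. By the classical theory of jump points \cite{KS}, as $\eps\to0$ it follows the upper branch to the fold, jumps, and then follows the lower branch. So $V(\ell-)-v_0$ converges, uniformly in $\nu\in[\nu_1^{-1},\nu_1]$, to a function that is positive for $\nu<\nu(v_0,v_*)$ and negative for larger $\nu$. For small $\eps$, every solution with $\nu$ in this interval therefore lies in $\Omega$.

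By excision, we may replace $\Omega$ by the product of a large ball and the $\nu$-interval. We substitute $U_\nu$ for $U$ in the scalar equation, by a linear homotopy that does not change the solution set. We then scale the right-hand side of the Volterra equation \eqref{eq:ivp} to zero. What remains is a scalar function with opposite signs at the endpoints. Hence the degree is $\pm1$.

Thus \eqref{eq:sys} has solutions at $\theta=1$, and Proposition \ref{p:apriori} produces a back with speed $c_0$. The other assertions of Proposition \ref{p:back} follow from Lemmas \ref{l:entire}, \ref{l:comp} and \ref{l:liou}.

Now take $L$ from \eqref{eq:AD}, so that $\nu(v_0,v_b)=1$, and consider (c). If $\bar v>v_0$, then $c_f(\bar v)<c_0$, and Lemma \ref{l:comp} gives $\bar v_b\le v_b$. Hence $\nu(\bar v,\bar v_b)<1$. In the same way, $\bar v<v_0$ gives $\nu(\bar v,\bar v_b)>1$. A convex combination of $v_0-v$ and $\nu-1$ can therefore vanish along the sequence only if $\bar v=v_0$. So the degree is constant during (c) as well, and there is a solution with $\nu=1$. Proposition \ref{p:apriori} gives the properties stated in Theorem \ref{t:ex}. \qed

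\section{Proof of Theorems \ref{t:rest} and \ref{t:gen}}\label{s:stab}

\subsection{Formulation of the problem}

From now on $c_0$ is not critical, and $\T=c\partial-\cD-a$ with $a=f_u(U,V)$. Put $\xi_\pm=(b\pm\ell)/2$. These points lie in the middle of the recovery phase, and $[\xi_-,\xi_+]$ contains the two layers $0$ and $b$. In the \emph{cut problem} we keep \eqref{eq:evp} and \eqref{eq:evb}, but require \eqref{eq:evq} only on $(\xi_-,\xi_+)$. Thus $q$ may jump at $\xi_-+\ell\Z$. We write $q(\xi_\pm)$ for the limits from inside the interval.

Consider a sequence $\eps\to0$ and solutions of the cut problem, normalized by
\begin{equation}\label{eq:norm}
\sup_{[\xi_-,\xi_+]}|q|+\eps\sup_{[\xi_-,\xi_+]}|p|=1 .
\end{equation}
The theorems will follow from two statements about such sequences.

\begin{prop}[Low frequencies]\label{p:low}
Suppose that $\Re\lambda\ge-\sigma_0\eps$, $\lambda/\eps\to\Lambda$ and $\frac12\le|\zeta|\le2$. Then $q(\xi_-)$ is eventually bounded away from zero, and $q(\xi_+)/q(\xi_-)\to e^{-\Lambda T}Z(\Lambda)$.
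\end{prop}

\begin{prop}[High frequencies]\label{p:high}
Suppose that $v_b<v_*$ or $s<1$. Then there is no sequence of Bloch eigenvalues with $\Re\lambda\ge0$ and $|\lambda|/\eps\to\infty$.
\end{prop}

Fix a sequence as in either proposition, and write
\[
\lambda=\sigma+ick,\qquad \tilde p=\eps e^{ik\xi}p,\qquad \tilde q=e^{ik\xi}q,\qquad \varpi=\ell^{-1}\log|\zeta|=\cO(\eps).
\]
Then
\begin{equation}\label{eq:gauge}
(c\partial+\sigma-\cD_k)\tilde p=a\tilde p+\eps f_v\tilde q,\qquad c\tilde q'+\sigma\tilde q=g_u\tilde p+\eps g_v\tilde q .
\end{equation}
We may assume that $U(b+\cdot)$ converges to a back $B$, and that $\sigma$, $k$ and $\sigma/\eps$ have finite or infinite limits.

\subsection{The profile near the fold}

If $B$ is a phase back, let $\xi_\delta\in(0,b)$ be the first point at which $V=v_*-\delta^2$, and put $I_\delta=[\xi_\delta,b-R]$. Here $\delta$ is a new small parameter. Near the fold we have $j\ge j_0>0$.

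\begin{lem}\label{l:fold}
There is $C$ such that, for every small $\delta$, every $R\ge R(\delta)$ and all small $\eps$, we have on $I_\delta$
\[
F^*=F,\qquad \frac{\eps}{C\delta}\le F\le C\delta,\qquad \frac F{2c}\le h\le\frac{2F}c,\qquad |a|\le C\delta,\qquad a^2\le C\Big(F+\frac{\delta\eps}F\Big).
\]
Moreover, $\int_{I_\delta}F\le C\delta$.
\end{lem}
\begin{proof}
By Theorem \ref{t:ex}, $|U-u_*|+|a|+|F|\le C\delta$ on $I_{4\delta}$, and $|a|\le a_1$ on $[\xi_{4\delta},b-R_1]$. The strict inequality \eqref{eq:beat} persists for $F(b+\cdot)$. So for $\xi\in I_{3\delta}$ and $R>-\xi_0$, the supremum defining $F^*(\xi)$ is not attained in $[b-R_1,\infty)$. Points to the left of $\xi_{4\delta}$ are at distance of order $1/\eps$ and contribute $o(\eps)$. Lemma \ref{l:max} now gives
\[
F^*\le\max(|F|,C\eps)\quad\text{on }I_{3\delta}.
\]

Put $F_1=\eps/(C_1\delta)$ with $C_1$ large and fixed. For small $\delta$, \eqref{eq:hF} and \eqref{eq:hest} give
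\[
F'\ge\eps j_0/2\ \text{ where }|F|\le F_1,\qquad h=(1+\cO(\delta))F/c\ \text{ where }|F|\ge F_1 .
\]
Thus $F$ crosses the band $|F|\le F_1$ only upwards, and within a distance $\cO(1/\delta)$. If $F(\xi_{5\delta/2})\le-F_1$, then $U$ would increase on $[\xi_{3\delta},\xi_{5\delta/2}]$. This is impossible, because $\vp_+$ is strictly decreasing. Hence $F\ge F_1$ on $I_{2\delta}$, and $\int_{I_\delta}F\le C\int_{I_\delta}h\le C\delta$.

It remains to bound $a^2$. On $I_{2\delta}$ we have $a'=-f_{uu}h+\cO(\eps)$, so $0<a'\le Ch$, and $a$ is initially negative. Where $a>0$, we have $(a^2)'\le Cah\le CF'$, and hence $a^2\le CF$. Where $a<0$, the function $z=|a|F$ satisfies
\[
z'\le|a|\big(-z/(2c)+C\eps\big).
\]
The integral of $|a|$ over $[\xi_{2\delta},\xi_\delta]$ is of order $1/\eps$. So $z\le C\eps$ from $\xi_\delta$ on, and $a^2\le C\delta|a|\le C\delta\eps/F$.
\end{proof}

\subsection{Estimates away from the layers}

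If $B$ is a phase back, fix one admissible $\delta_0$ in Lemma \ref{l:fold}. Otherwise let $I_{\delta_0}$ be empty. We call the $R$-neighborhoods of the layers the \emph{cores}. All these sets are repeated periodically. For large $R$, we have $a\le-a_0<0$ outside the cores and $I_{\delta_0}$. Choose $\eta_2\in(0,\eta]$ with $c\eta_2+\psi(\eta_2)\le a_0/2$, and set
\[
E(\xi)=\sum_{y\in\ell\Z\cup(b+\ell\Z)}\min\big(e^{\eta(\xi-y)},e^{-\eta_2(\xi-y)}\big).
\]

\begin{lem}\label{l:weight}
There are constants $M_1,M_2,C$ such that $|p|\le Ce^{\varpi\xi}w$ on $\R$, where $w=M_1+(h+M_2E)/\eps$.
\end{lem}
\begin{proof}
By \eqref{eq:hF}, $\T(M_1+h/\eps)=j-M_1a$. For large $M_1$ this is at least $j_0$ where $a\le-a_0$. (For a trigger back, put $j_0=1$.) On $I_{\delta_0}$ the positive part of $a$ is as small as we like when $R$ is large and $\eps$ is small, by Theorem \ref{t:ex}(iii). So outside the cores
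\begin{equation}\label{eq:super}
\T(M_1+h/\eps)\ge j_0/2,\qquad \T E\ge\kappa_0E-o(\eps),
\end{equation}
for some $\kappa_0>0$. For the second inequality, note that $e^{\eta\xi}$ is a strict supersolution where $a<c\eta-\psi(\eta)$. The terms $e^{-\eta_2(\xi-y)}$ are strict supersolutions where $a\le-a_0$, and they are $o(\eps)$ on $I_{\delta_0}$. We arrange that \eqref{eq:super} also holds with $M_1-1$ in place of $M_1$.

Given $R$, choose $M_2\ge1$ so that $w-1-E/\eps\ge0$ on the cores. The same inequality holds on $I_{\delta_0}$, where $h>0$, and then everywhere by (M2).

Replacing $\T$ by $e^{-\varpi\xi}(\T+\sigma)e^{\varpi\xi}$ lowers $\T w$ by at most
\[
C\Big(|\eps w|+|\eps w'|+\int K(y)\,|y|\,e^{|\varpi y|}\,|\eps w(\xi-y)|\,dy\Big).
\]
Outside the cores, the contribution of $h$ is small if $R$ was chosen large. The other contributions are $\cO(\eps+M_2E)$ and are absorbed by \eqref{eq:super}. Hence $(\T+\sigma)(e^{\varpi\xi}w)\ge e^{\varpi\xi}j_0/4$ outside the cores.

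The periodic function $|p|/(e^{\varpi\xi}w)$ attains a maximum $t$. If this happens in a core, then $t\le C$ by \eqref{eq:norm} and $w\ge E/\eps$. Otherwise (M3) gives $tj_0/4\le e^{-\varpi\xi}|f_vq|\le C$.
\end{proof}

We record four consequences. The first three are stated on $[\xi_-,\xi_+]$, and the limit $\eps\to0$ is always taken first.
\begin{itemize}
\item[(W1)] At distance at least $R$ from the layers, $\tilde p$ is uniformly small for large $R$.
\item[(W2)] The integral of $|\tilde p|$ over the points at distance between $R$ and $\delta/\eps$ from the layers is small for large $R$ and small $\delta$. Indeed, the integral of $h$ is a difference of values of $U$.
\item[(W3)] At points $y$ at distance at least $\delta/\eps$ from the layers, $p$ is bounded. To see this, apply (M2) and (M3) on $|\xi-y|<\delta/(2\eps)$ with the barrier
\begin{equation}\label{eq:barrier}
C+\frac{C\cosh(\eta'(\xi-y))}{\eps\cosh(\eta'\delta/(2\eps))},
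\end{equation}
where $\eta'>0$ and $C$ depend on $\delta$.
\item[(W4)] For a phase back, $|\tilde p(\xi+y)|\le Ce^{2\eta|y|}F(\xi)$ for $\xi\in I_\delta$ and $y\in\R$, with $C$ independent of $\delta$. Indeed, $\eps w\le C(F^*+\eps+E)$. On $I_\delta$ we have $\eps\le F=F^*$, and $E\le CF$ because $F^*(\xi)\ge e^{-\eta(b-\xi)}|F(b)|$.
\end{itemize}

\begin{lem}\label{l:large}
If $|\lambda|\to\infty$, then $p$ is bounded. More precisely, $p\to0$ uniformly if $d>0$, and $K*p\to0$ uniformly if $d=0$.
\end{lem}
\begin{proof}
Here $|\zeta|=1$ and $\sigma\ge0$. Let $G_\lambda$ be the Green's function of $c\partial-d\partial^2+\bar K+\lambda$, so that $p=G_\lambda*(K*p+ap+f_vq)$. If $d>0$, then $\|G_\lambda\|_{L^1}\to0$, and the claim follows. If $d=0$, then $\|G_\lambda\|_{L^1}\le1/\bar K$, and $\|K*G_\lambda\|_{L^1}\to0$ by approximating $K$ with smooth kernels. Thus
\[
cp'+(\lambda+\bar K-a)p=f_vq+K*p,\qquad \|K*p\|_\infty=o(1+\|p\|_\infty).
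\]
Since $\bar K-a\ge\bar K/2$ outside the cores, variation of constants gives $\|p\|_\infty\le C+o(\|p\|_\infty)$.
\end{proof}

\begin{lem}\label{l:slow}
Suppose that $\sigma/\eps\to\Sigma<\infty$, and let $\bar m=\lim m(k)\in[0,\infty]$. As a function of $t=\eps\xi/c_0$, $\tilde q$ converges uniformly away from $t=0$ and $t=A$ to a solution of
\begin{equation}\label{eq:slow}
\dot q_0=\Big(-\Sigma+g_v+\frac{g_uf_v}{\bar m-f_u}\Big)q_0 ,
\end{equation}
with coefficients evaluated along the singular wave train. At each layer, the left and right limits $q^-$ and $q^+$ of $q_0$ are the values at $-\infty$ and $+\infty$ of the local limit of $\tilde q$.
\end{lem}
\begin{proof}
By (W3), $\tilde q'=\cO(\eps)$ away from the layers. We claim that $p=f_vq/(\bar m-f_u)+o(1)$ away from the layers and the cut. If $k$ is bounded, a local limit solves \eqref{eq:evp} with constant coefficients, $f_u<0$, $\lambda=ick$, and $q$ a multiple of $e^{-ik\xi}$. The stated expression is a bounded solution, and it is the only one by (M2) and (M3). If $|k|\to\infty$, the claim follows from Lemma \ref{l:large}, since $\bar m=\infty$ for $d>0$ and $\bar m=\bar K$ for $d=0$. Now \eqref{eq:gauge} gives \eqref{eq:slow}. The last assertion follows from (W2).
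\end{proof}

If $\lambda\to0$, the coefficient in \eqref{eq:slow} is $-\Sigma+g_\pm'(V_0)$. On each slow segment we then have
\begin{equation}\label{eq:slow0}
q_0(t)=\text{const}\cdot e^{-\Sigma t}g_\pm(V_0(t)).
\end{equation}

\subsection{Transmission through the layers}

\begin{lem}\label{l:fast}
If $\lambda$ does not tend to zero, then $\tilde p\to0$ locally uniformly at both layers.
\end{lem}
\begin{proof}
By Lemma \ref{l:large} we may assume that $\lambda\to\lambda_\infty\ne0$. A local limit $p_\infty$ of $\eps p$ is bounded and solves $(\T_W+\lambda_\infty)p_\infty=0$. Lemma \ref{l:liou}(i) gives $p_\infty=0$, provided that $p_\infty=o(F)$ at $-\infty$ when $W$ is a phase back.

To check this, let $y\to-\infty$. By (W4) and $F'=o(F)$, the functions $p_\infty(y+\cdot)/F(y)$ converge along subsequences to bounded solutions of $(c_0\partial+\lambda_\infty-\cD)P=0$. The symbol $ic_0\omega+\lambda_\infty+m(\omega)$ is smooth and has no real zero. So $P=0$.
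\end{proof}

\begin{lem}[Front and trigger back]\label{l:trigger}
Let $\lambda\to0$. At the front or at a trigger back, with profile $W$ and level $v$, there are numbers $\tau$ and $\omega$ such that locally
\[
\tilde p\to\tau c_0W',\qquad \tilde q\to\tau g(W,v)+\frac{c_0\,\omega}{c'(v)} .
\]
If $\lambda/\eps\to\Lambda$, then $\omega=\Lambda\tau$. If $|\lambda|/\eps\to\infty$, then $\tau=0$.
\end{lem}
\begin{proof}
Move the layer to $0$. Since $k\to0$, the factor $e^{ik\xi}$ is locally constant in the limit, and we may work with $(p,q)$. We subtract the exact translation mode:
\[
p_1=p-\tau_\eps\,cU'/\eps,\qquad q_1=q-\tau_\eps\,g(U,V),
\]
with $\tau_\eps$ determined by $p_1(0)=0$. By \eqref{eq:norm}, $\tau_\eps$ is bounded. With $\omega_\eps=\lambda\tau_\eps/\eps$ we have
\[
(\T+\lambda)p_1=f_vq_1-\omega_\eps cU',\qquad cq_1'=-\lambda q+\eps(g_up_1+g_vq_1).
\]
Let $\Xi=1+|\omega_\eps|+\sup_{|\xi|\le R}|p_1|$. Apply (M2) and (M3) on $R<|\xi|<\delta/(2\eps)$, with a barrier as in \eqref{eq:barrier}. This gives $|p_1|\le C\Xi+o(1)\cosh(\eta'\xi)$ on $\R$. So $p_1/\Xi$ has a bounded local limit.

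If $\Xi\to\infty$, the limit of $(p_1,c\,\omega_\eps)/\Xi$ is a nonzero element of the kernel of $\cM$, contrary to Lemma \ref{l:liou}. Hence $\Xi$ is bounded. Then $\tau_\eps\to\tau$, $\omega_\eps\to\omega$, and $q_1$ tends locally to a constant $\bar q$. By \eqref{eq:dv}, the limit of $p_1$ satisfies
\[
\T_W(p_1-\bar q\,\partial_vW)=\big(c'(v)\bar q-c_0\omega\big)W' .
\]
Lemma \ref{l:liou}(ii) gives $c'(v)\bar q=c_0\omega$.
\end{proof}

The next lemma is the main step. If $\sigma/\eps\to\infty$, we put $q^-=0$ in its statement.

\begin{lem}[Phase back]\label{l:phase}
Let $\lambda\to0$ and let $B$ be a phase back. There is $\Upsilon\in[0,1]$ such that locally
\[
\tilde p(b+\cdot)\to\tau c_0B',\qquad \tau=\Upsilon\,q^-/g_+(v_*) .
\]
If $\lambda=\cO(\eps)$, one can take $\Upsilon=1$.
\end{lem}
\begin{proof}
On $I_\delta$ define
\[
P=-\frac{\tilde p}F,\qquad Q=\frac{\tilde q}{g(U,V)},\qquad \kappa=\frac{\eps j}F>0,\qquad \gamma=\frac{\max(\sigma,0)+d_*k^2}c\ge0 .
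\]
The functions $P$ and $Q$ are the time shifts of $u$ and $v$. All constants below are independent of $\delta$. By (W4) and Lemma \ref{l:fold},
\begin{equation}\label{eq:small}
|P|\le C,\qquad \eps\le F,\qquad |a|+F+\kappa\le C\delta,\qquad a^2\le C(F+\delta\kappa).
\end{equation}

\emph{An equation for $P$.} Put $H=a\tilde p+\eps f_v\tilde q$. Lemma \ref{l:fact} and \eqref{eq:gauge} give $\tilde p'=\mu\tilde p+\Gamma*H$, with $\mu=-\gamma+o(\gamma)+\cO(\eps)$. For $\xi\in I_\delta$ and $y\in\R$ we obtain the following bounds one after the other, with right-hand sides evaluated at $\xi$:
\begin{align*}
|a'(\xi+y)|&\le Ce^{\eta|y|}F,\qquad |a(\xi+y)|\le Ce^{\eta|y|}(|a|+F),\\
|\tilde q'(\xi+y)|&\le Ce^{2\eta|y|}(|\sigma|+F),\\
|H(\xi+y)|&\le Ce^{3\eta|y|}F\,(|a|+F+\kappa),\\
|\tilde p'(\xi+y)|&\le Ce^{3\eta|y|}F\,(\gamma+|a|+F+\kappa),\\
|H'(\xi+y)|&\le Ce^{4\eta|y|}F\,\big(F+a^2+\delta(\gamma+\kappa)\big).
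\end{align*}
The jumps of $\tilde q$ lie at distance of order $1/\eps$ from $I_\delta$, and their effect on $\Gamma*H$ is exponentially small. Since $5\eta\le\eta_1$,
\[
\frac{|\Gamma*H-H/c|}F\le C(|\sigma|+|k|)(|a|+\kappa)+C\big(F+a^2+\delta(\gamma+\kappa)\big).
\]
Similarly, \eqref{eq:hF} and \eqref{eq:hest} give $F'/F=a/c+\kappa+\cO(a^2+F+\delta\kappa)$. The terms $aP/c$ cancel in the equation for $P$. Using $|ka|\le\sqrt\delta\,k^2+a^2/\sqrt\delta$ and \eqref{eq:small}, we arrive at
\begin{equation}\label{eq:P}
P'=-\gamma P+\kappa(Q-P)+\cO\big(\sqrt\delta\,(\gamma+\kappa)+F/\sqrt\delta\big).
\end{equation}

\emph{The function $Q$ is almost constant.} By \eqref{eq:gauge}, $c\tilde q'+\sigma\tilde q=\cO(F)$ on $I_\delta$. If $\sigma=\cO(\eps)$, then $\tilde q$ varies by at most $C\int_{I_\delta}F\le C\delta$. If $\sigma/\eps\to\infty$, then $\tilde q(\xi_\delta)\to0$ by (W3), and so $|\tilde q|\le C\delta$ on $I_\delta$. In both cases
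\[
Q=Q_0+\cO(\delta)\quad\text{on }I_\delta,\qquad Q_0:=q^-/g_+(v_*).
\]

\emph{Comparison with a real equation.} Let $\Upsilon_\eps$ solve
\[
\Upsilon_\eps'=-\gamma\Upsilon_\eps+\kappa(1-\Upsilon_\eps),\qquad \Upsilon_\eps(\xi_\delta)=1 .
\]
Then $0\le\Upsilon_\eps\le1$. The difference $z=P-Q_0\Upsilon_\eps$ satisfies $z'=-(\gamma+\kappa)z$, up to the error in \eqref{eq:P}. By the Cauchy--Schwarz inequality, $\int_{I_\delta}\kappa\ge\eps j_0|I_\delta|^2/\int_{I_\delta}F\to\infty$. So the initial value of $z$ is forgotten, and for each fixed $y\le-R$
\[
\limsup_{\eps\to0}|z(b+y)|\le C\sqrt\delta .
\]
At bounded distance from $b$, both $\gamma$ and $\kappa$ tend to zero. Hence $\Upsilon_\eps(b+y)$ tends to a number $\Upsilon^\delta\in[0,1]$ that does not depend on $y$. If $\lambda=\cO(\eps)$, then $\gamma\le CF$ and $1-\Upsilon^\delta\le C\delta$.

\emph{The limit.} The local limit $p_\infty$ of $\tilde p(b+\cdot)$ solves $\T_Bp_\infty=0$. With $F_B=-f(B,v_*)$, we have shown that
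\[
|p_\infty/F_B+\Upsilon^\delta Q_0|\le C\sqrt\delta\quad\text{on }(-\infty,-R].
\]
Let $\delta\to0$ along a sequence with $\Upsilon^\delta\to\Upsilon$. By Lemma \ref{l:tail}, $F_B\sim-c_0B'$ at $-\infty$. Thus $p_\infty-\Upsilon Q_0c_0B'=o(B')$ there, and this function vanishes by Lemma \ref{l:liou}(i).
\end{proof}

If $\sigma=\cO(\eps)$, we integrate the second equation of \eqref{eq:gauge} across the phase back and obtain
\begin{equation}\label{eq:jump}
q^+=\Big(1-\Upsilon+\Upsilon\,\frac{g_-(v_*)}{g_+(v_*)}\Big)q^- .
\end{equation}

\subsection{Proof of Propositions \ref{p:low} and \ref{p:high}}

\begin{proof}[Proof of Proposition \ref{p:low}]
By \eqref{eq:slow0}, the limit of $q/g$ is a multiple of $e^{-\Lambda t}$ on each slow segment. By Lemma \ref{l:trigger}, $q_0/g$ changes from $\tau(1+\beta\Lambda)$ to $\tau(1-\alpha\Lambda)$ across the front and across a trigger back, with $\alpha,\beta$ the times of that layer. By Lemma \ref{l:phase} and \eqref{eq:jump} with $\Upsilon=1$, the same holds at a phase back with $\alpha=\beta=0$. Since $1+\beta\Lambda\ne0$, we get
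\[
\lim q(\xi_+)=e^{-\Lambda T}Z(\Lambda)\lim q(\xi_-).
\]
If $q(\xi_-)\to0$, then $q_0$ and both numbers $\tau$ vanish. By (W1) and (W2), $\tilde p$ and $\tilde q$ then tend to zero uniformly, contrary to \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:high}]
Suppose first that $\sigma/\eps\to\infty$. By Lemmas \ref{l:fast}--\ref{l:phase}, $\tilde p\to0$ at both layers, and hence uniformly by (W1). Since $|q|$ is continuous and periodic,
\[
|q(\xi)|\le C\int_{-\infty}^\xi e^{-\sigma(\xi-y)/c}\big(|\tilde p(y)|+\eps\big)\,dy .
\]
This tends to zero uniformly by (W2) and (W3), contrary to \eqref{eq:norm}.

Now let $\sigma/\eps\to\Sigma\in[0,\infty)$. We show that $q_0$ is multiplied over one period by a factor of modulus less than one.

If $\lambda$ does not tend to zero, then $q_0$ has no jumps by Lemma \ref{l:fast}. The coefficient in \eqref{eq:slow} is at most $g_v<0$, so the factor lies in $(0,1)$.

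If $\lambda\to0$, then $q_0$ has no jump at the front or at a trigger back, by Lemma \ref{l:trigger}. By \eqref{eq:slow0}, the slow segments contribute $e^{-\Sigma T}\rho$, where
\begin{equation}\label{eq:rho}
\rho=\frac{g_+(v_b)}{g_+(v_0)}\cdot\frac{g_-(v_0)}{g_-(v_b)}\in(0,1).
\end{equation}
For a phase back, \eqref{eq:jump} changes the factor to
\[
e^{-\Sigma T}\big((1-\Upsilon)\rho-\Upsilon s\big),\qquad \Upsilon\in[0,1].
\]
Its modulus is at most $\max(\rho,s)<1$.

Since $|q(\xi_+)|=|q(\xi_-)|$, it follows in all cases that $q_0\equiv0$. Then $\tilde p\to0$ at both layers, and (W1) and (W2) again contradict \eqref{eq:norm}.
\end{proof}

\subsection{Conclusion of the proof}

\paragraph{The function $\cE_\eps$.} Let $(\Lambda,\zeta)$ lie in a compact subset of $\{\Re\Lambda\ge-\sigma_0,\ \frac12\le|\zeta|\le2\}$. Consider the cut problem with $\lambda=\eps\Lambda$ and $q(\xi_-)$ prescribed. Solve \eqref{eq:evq} for $q$ in terms of $p$, and write \eqref{eq:evp} in the form \eqref{eq:green}. This is an equation for $p\in C[\xi_-,\xi_+]$ of the form identity plus compact, analytic in $(\Lambda,\zeta)$.

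By Proposition \ref{p:low}, for small $\eps$ there is no nontrivial solution with $q(\xi_-)=0$. So there is a unique solution with $q(\xi_-)=1$, and it is analytic in the parameters. Define $\cE_\eps=q(\xi_+)-\zeta$. This function vanishes exactly when \eqref{eq:ev} has a nontrivial solution, and that solution is unique up to a factor. Proposition \ref{p:low} gives $\cE_\eps\to\cE_0$ uniformly. This proves Theorem \ref{t:gen}(i).

\paragraph{Spectrum near the origin.} With $T_1=T+\alpha_f+\beta_f+\alpha_b+\beta_b$, we have
\[
\log\big(e^{-\Lambda T}Z(\Lambda)\big)=-T_1\Lambda+\tfrac12\Delta\Lambda^2+\cO(\Lambda^3).
\]
By Rouch\'e's theorem, $\cE_\eps(\cdot,e^{i\vartheta})$ has a unique zero $\Lambda_\eps(\vartheta)$ near $0$, for $\vartheta$ in a fixed complex neighborhood of $0$. This zero is simple and analytic in $\vartheta$. It converges with all derivatives to
\[
\Lambda_0(\vartheta)=-\frac{i\vartheta}{T_1}-\frac{\Delta\,\vartheta^2}{2T_1^3}+\cO(\vartheta^3).
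\]
Translation invariance gives $\Lambda_\eps(0)=0$, and complex conjugation shows that $\Re\Lambda_\eps$ is even for real $\vartheta$. If $\Delta\ne0$, there is thus $\vartheta_0>0$ such that, for small $\eps$,
\begin{equation}\label{eq:side}
-\Re\Lambda_\eps(\vartheta)/\Delta\ge\vartheta^2/(4T_1^3)\qquad\text{for real }|\vartheta|\le\vartheta_0 .
\end{equation}

The eigenvalue $0$ at $\zeta=1$ is algebraically simple. Indeed, a generalized eigenfunction could be normalized by $q(\xi_-)=0$. By uniqueness, it would be the $\lambda$-derivative of the solution of the cut problem. Its periodicity would then give $\partial_\Lambda\cE_\eps(0,1)=0$, which is false.

\paragraph{The rest of the spectrum.} For real $\omega$, the quantity $1-|Z(i\omega)|^2$ has the sign of
\[
\Delta\,\omega^2+(\beta_f^2\beta_b^2-\alpha_f^2\alpha_b^2)\,\omega^4 .
\]
By \eqref{eq:rho}, $\alpha_f\alpha_b=\rho\beta_f\beta_b$. If $\Delta>0$, the maximum modulus principle therefore gives $|Z|<1$ on $\{\Re\Lambda\ge0\}\setminus\{0\}$. So $(0,1)$ is the only zero of $\cE_0$ with $\Re\Lambda\ge0$ and $|\zeta|=1$. By Proposition \ref{p:high}, all Bloch eigenvalues with $\Re\lambda\ge0$ satisfy $|\lambda|\le C\eps$ for small $\eps$. They therefore lie on the curve $\eps\Lambda_\eps(\vartheta)$, $|\vartheta|\le\vartheta_0$, and \eqref{eq:side} gives the spectral part of stability.

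If $\Delta<0$, then \eqref{eq:side} with $\vartheta=2\pi/N$ gives an unstable eigenvalue for every $N\ge2\pi/\vartheta_0$.

For a phase back, $Z(\Lambda)\to-s$ as $|\Lambda|\to\infty$. Let $s>1$. By Rouch\'e's theorem, $\cE_0(\cdot,1)$ has a zero near $(\log s+(2n+1)\pi i)/T$ for every large integer $n$. Any finite number of these zeros persist for small $\eps$. They give unstable eigenvalues on every ring.

\paragraph{The linearized semigroup.} Fix a small $\eps$ and $N\ge1$. Let $\cL$ be the linearization in the comoving frame, acting on $H^1(\R/N\ell\Z)^2$. We claim that $e^{t\cL}$, $t>0$, differs by a compact operator from an exponentially decaying family.

If $d>0$, the $p$-component depends compactly on the initial data, by Duhamel's formula for the heat semigroup. The $q$-component then differs by a compact operator from the solution of $q_t+cq_\xi=\eps g_vq$. That solution decays, because $g_v$ has negative mean.

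If $d=0$, convolution with $K$ is compact on the ring and may be dropped. What remains is a transport equation. It decays exponentially if the monodromy matrix of
\[
cp'=(a-\bar K)p+f_vq,\qquad cq'=\eps(g_up+g_vq)
\]
over $[\xi_-,\xi_+]$ has spectral radius less than one. Since $\bar K-a\ge\bar K/2$ outside the cores, solutions with bounded initial data stay bounded on this interval. As $\eps\to0$, we have $p=f_vq/(\bar K-a)+o(1)$ away from $\xi_-$ and the layers, and $q$ converges to a continuous solution of \eqref{eq:slow} with $\Sigma=0$ and $\bar m=\bar K$. So the monodromy matrix converges to a matrix of rank one whose nonzero eigenvalue lies in $(0,1)$. This proves the claim.

The semigroup is therefore quasi-compact. By \cite[Section V.3]{EN}, the spectrum of $\cL$ in $\Re\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and the semigroup decays exponentially on the complementary spectral subspace. These eigenvalues are the Bloch eigenvalues with $\zeta^N=1$.

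\paragraph{Nonlinear stability and instability.} A perturbation $y$ of the wave solves $y_t=\cL y+\cN(y)$, with $\cN$ smooth on $H^1$ and $\cN(y)=\cO(\|y\|^2)$. The translates of the wave form a smooth curve of equilibria $Y(\tau)$, with $Y(0)=0$.

In the spectrally stable case, $Y'(0)$ spans the generalized kernel of $\cL$. Write $y=Y(\tau)+z$ with $z$ in the stable subspace. Then
\[
Y'(\tau)\dot\tau+z_t=\cL z+\cN(Y(\tau)+z)-\cN(Y(\tau)).
\]
Projecting this equation shows that $\dot\tau$ and $z_t-\cL z$ are $\cO\big((|\tau|+\|z\|)\|z\|\big)$. By Duhamel's formula and Gronwall's inequality, for small data $z$ decays exponentially and $\tau$ converges exponentially.

If there is an unstable eigenvalue, the spectral splitting yields a local unstable manifold. It is tangent to the unstable subspace, so its nonzero points near $0$ do not lie on the closed curve $Y$. Each of these points is reached from arbitrarily small initial data. Hence the wave is not orbitally stable.

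This proves Theorem \ref{t:gen}(ii) and (iii), and Theorem \ref{t:rest}(ii). Theorem \ref{t:rest}(i) follows from $\Delta=\beta_f^2(1-s^2)$. \qed

\begin{thebibliography}{99}\small

\bibitem{ACRS} M. Avery, P. Carter, B. de Rijk and A. Scheel. Diffusive synchronization of phase waves in the FitzHugh--Nagumo system. arXiv:2601.05377 (2026).

\bibitem{BFRW} P. Bates, P. Fife, X. Ren and X. Wang. Traveling waves in a convolution model for phase transitions. \emph{Arch. Ration. Mech. Anal.} 138 (1997).

\bibitem{BJSW} M. Beck, C. Jones, D. Schaeffer and M. Wechselberger. Electrical waves in a one-dimensional model of cardiac tissue. \emph{SIAM J. Appl. Dyn. Syst.} 7 (2008).

\bibitem{BN} H. Berestycki and L. Nirenberg. On the method of moving planes and the sliding method. \emph{Bol. Soc. Brasil. Mat.} 22 (1991).

\bibitem{CS} P. Carter and A. Scheel. Wave train selection by invasion fronts in the FitzHugh--Nagumo equation. \emph{Nonlinearity} 31 (2018).

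\bibitem{Ch} X. Chen. Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations. \emph{Adv. Differential Equations} 2 (1997).

\bibitem{CGK} M. Courtemanche, L. Glass and J. Keener. Instabilities of a propagating pulse in a ring of excitable media. \emph{Phys. Rev. Lett.} 70 (1993).

\bibitem{CKG} M. Courtemanche, J. Keener and L. Glass. A delay equation representation of pulse circulation on a ring in excitable media. \emph{SIAM J. Appl. Math.} 56 (1996).

\bibitem{CK} E. Cytrynbaum and J. Keener. Stability conditions for the traveling pulse: modifying the restitution hypothesis. \emph{Chaos} 12 (2002).

\bibitem{Dy} A. Dyson. Existence and uniqueness of fast traveling pulses in singularly perturbed nonlocal neural fields with Heaviside nonlinearities: a complete proof. arXiv:2511.17328 (2025).

\bibitem{EK} B. Echebarria and A. Karma. Amplitude equation approach to spatiotemporal dynamics of cardiac alternans. \emph{Phys. Rev. E} 76 (2007).

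\bibitem{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations.} Springer, 2000.

\bibitem{Es} E. Eszter. \emph{An Evans function analysis of the stability of periodic traveling wave solutions associated with the FitzHugh--Nagumo system.} PhD thesis, University of Massachusetts Amherst, 1999.

\bibitem{FS} G. Faye and A. Scheel. Existence of pulses in excitable media with nonlocal coupling. \emph{Adv. Math.} 270 (2015); arXiv:1311.6508.

\bibitem{FM} P. Fife and J. B. McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.} 65 (1977).

\bibitem{FrS} L. Frame and M. Simson. Oscillations of conduction, action potential duration, and refractoriness. \emph{Circulation} 78 (1988).

\bibitem{Got} G. Gottwald. Bifurcation analysis of a normal form for excitable media: are stable dynamical alternans on a ring possible? \emph{Chaos} 18 (2008).

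\bibitem{HDK} M. Holzer, A. Doelman and T. Kaper. Existence and stability of traveling pulses in a reaction-diffusion-mechanics system. \emph{J. Nonlinear Sci.} 23 (2013).

\bibitem{HS} H. J. Hupkes and B. Sandstede. Stability of pulse solutions for the discrete FitzHugh--Nagumo system. \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{Jo} C. Jones. Stability of the travelling wave solution of the FitzHugh--Nagumo system. \emph{Trans. Amer. Math. Soc.} 286 (1984).

\bibitem{KS} M. Krupa and P. Szmolyan. Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions. \emph{SIAM J. Math. Anal.} 33 (2001).

\bibitem{MS} C. Mitchell and D. Schaeffer. A two-current model for the dynamics of cardiac membrane. \emph{Bull. Math. Biol.} 65 (2003).

\bibitem{ND} J. Nolasco and R. Dahlen. A graphic method for the study of alternation in cardiac action potentials. \emph{J. Appl. Physiol.} 25 (1968).

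\bibitem{SS} B. Sandstede and A. Scheel. On the stability of periodic travelling waves with large spatial period. \emph{J. Differential Equations} 172 (2001).

\bibitem{ST} A. Scheel and T. Tao. Bifurcation to coherent structures in nonlocally coupled systems. \emph{J. Dynam. Differential Equations} 31 (2019).

\bibitem{SH} W. Schouten-Straatman and H. J. Hupkes. Nonlinear stability of pulse solutions for the discrete FitzHugh--Nagumo equation with infinite-range interactions. \emph{Discrete Contin. Dyn. Syst.} 39 (2019).

\bibitem{TK} J. Tyson and J. Keener. Singular perturbation theory of traveling waves in excitable media (a review). \emph{Physica D} 32 (1988).

\end{thebibliography}

\end{document}
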